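\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp stability boundary for trapped solitary waves of coupled
nonlinear Schr\"odinger equations in a weak $\PT$- and supersymmetric potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study analytically the spectral stability of the exact solitary waves of two
coupled nonlinear Schr\"odinger equations in complex conjugate Scarf~II
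potentials of depth $b^2$ and gain--loss strength $d$. For weak potentials we
prove a necessary and sufficient condition. A wave with nonzero amplitudes
$A_1,A_2$ is stable on the real line exactly when $b^2$ lies on or above an
analytic curve $b^2=(1+\chi q^2)d^2+O(d^4)$, where $q=2A_1A_2/(A_1^2+A_2^2)$ and
$\chi\approx1.0228$ is obtained in closed form. The instability is oscillatory and
comes from two resonances at the edge of the continuous spectrum. We also prove
stability for weak gain and loss in wells of finite depth, and for waves of small
amplitude when $|d|<9/2$, $|d|\ne3/2$. Finally, we show that in most of the stable
region for weak potentials, every sufficiently long Dirichlet box makes the wave
unstable. This effect appears at $|qd|\approx0.40\,b^2$, close to the thresholds
previously computed for this system.
\end{abstract}

\section{Introduction}

Coupled nonlinear Schr\"odinger equations (NLSEs) describe the two polarizations
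of light in a fiber, as well as mixtures of Bose--Einstein condensates. When all
nonlinear coefficients are equal they form the integrable Manakov system. Balanced
gain and loss add a complex potential with parity-time ($\PT$) symmetry. Solitary
waves persist in such potentials, but mass and energy are no longer conserved, and
the usual variational stability criteria do not apply.

The supersymmetric (SUSY) Scarf~II potential is a standard test case, because the
NLSE has an explicit soliton in it \cite{Mus}. The stability of this soliton and
of its relatives has been examined numerically and with collective coordinates
(CCs), for one component \cite{Kev,Yan,Coo} and for two \cite{Cha,Zha}. A recent
study of several classes of complex potentials uses the same two tools, and notes
that spurious complex eigenvalues are a persistent difficulty \cite{Chan}.

Charalampidis, Dawson, Cooper, Khare and Saxena \cite{Cha} introduced the system
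considered here, in which the two components experience opposite gain and loss.
They gave its exact solitary waves and computed their spectra on $[-20,20]$ with
Dirichlet conditions. For $b=0.2$, $0.4$, $0.6$, $0.8$ and $1$, they reported
oscillatory instability beyond $d\approx0.02$, $0.07$, $0.16$, $0.3$ and $0.67$.
We know of no proof of stability or instability for these waves with $d\neq0$, and
of no formula for the boundary outside the CC approximations.

In this paper we determine that boundary near the Manakov limit $b=d=0$. It is
linear in $b$, with $|d|\approx0.703\,b$ for equal amplitudes, whereas the values
just quoted grow roughly like $b^2$. We trace the difference to a pair of
resonances at the edge of the continuous spectrum. They become complex when $d$ is
of order $b^2$, which is enough to destabilize a long box. They become eigenvalues
on the line only when $d$ is of order $b$. We also prove stability in two regimes
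far from the Manakov limit.

Several of our tools are known. Bifurcations from the spectral edge were analyzed
for near-integrable equations in \cite{PKA,KS}, and for conservative vector
solitons in \cite{PY}. The factorization of the linearized NLSE goes back to
\cite{Kaup,CGNT}. Our exclusion of embedded eigenvalues adapts an argument of
Collot, Germain and Pacherie \cite{CGP}. Robin conditions were used in \cite{Amb}
to relate bounded and unbounded linear $\PT$-symmetric systems.

Section~\ref{s:model} sets up the eigenvalue problem, and Sec.~\ref{s:susy} uses
SUSY to describe its spectrum at $d=0$. Section~\ref{s:pert} develops the
perturbation theory, which is applied to the Manakov limit in Sec.~\ref{s:man}.
The stability results are obtained in Sec.~\ref{s:res}. Section~\ref{s:box} treats
finite domains and compares with \cite{Cha}, and Sec.~\ref{s:con} concludes. The
integrals are evaluated in the Appendix.

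\section{Model and linearization}\label{s:model}

\subsection{Exact solution}

Throughout, we write $s=\sech x$, $T=\tanh x$, $\theta=\arctan(\sinh x)$ and
$\partial=d/dx$. The system is
\begin{equation}\label{nls}
\begin{aligned}
 i\partial_t\psi_1+\partial_x^2\psi_1+\gamma(|\psi_1|^2+|\psi_2|^2)\psi_1-V\psi_1&=0,\\
 i\partial_t\psi_2+\partial_x^2\psi_2+\gamma(|\psi_1|^2+|\psi_2|^2)\psi_2-V^*\psi_2&=0,
\end{aligned}
\qquad V=-b^2s^2-i\,d\,sT .
\end{equation}
For real $A_1,A_2$ it has the solution \cite{Cha}
\begin{equation}\label{sol}
 \psi_{1,2}=A_{1,2}\,s\,e^{i(t\pm d\theta/3)},\qquad
 a:=\gamma(A_1^2+A_2^2)=2+\frac{d^2}{9}-b^2 .
\end{equation}
We allow either sign of $\gamma$. Let $e=(e_1,e_2)$ be the unit vector along
$(A_1,A_2)$, let $e_\perp=(e_2,-e_1)$, and set
\begin{equation}
 m=\frac{2d}{3},\qquad \delta=2-a=b^2-\frac{d^2}{9},\qquad
 p=e_1^2-e_2^2,\qquad q=2e_1e_2 .
\end{equation}
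Then $p^2+q^2=1$. The matrix $\sigma=\mathrm{diag}(1,-1)$ satisfies
$\sigma e=pe+qe_\perp$ and $\sigma e_\perp=qe-pe_\perp$. We call components along
$e$ longitudinal ($\parallel$) and components along $e_\perp$ transverse
($\perp$). The orthogonal projection onto $e$ is $P$.

\subsection{Eigenvalue problem}

The pairing $\ip fg=\int f\cdot g\,dx$ is bilinear, and $\dagger$ denotes the
corresponding transpose. Define
\begin{equation}
 S=\partial+T=s\,\partial\,s^{-1},\quad h=S^\dagger S=1-\partial^2-2s^2,\quad
 E=SS^\dagger=1-\partial^2,\quad B=sS .
\end{equation}
In \eqref{sol}, replace $A_js$ by $A_js+u_je^{-i\omega t}+v_j^*e^{i\omega^*t}$.
To first order, $\Phi=(u,v)\in\mathbb C^2\oplus\mathbb C^2$ satisfies
\begin{equation}\label{M}
 M(\omega)\Phi=0,\qquad M(\omega)=h-\omega\tau-im\,\sigma\tau B-a\,s^2PJ ,
\end{equation}
where $\tau(u,v)=(u,-v)$ and $J(u,v)=(u+v,u+v)$. The essential spectrum is
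$(-\infty,-1]\cup[1,\infty)$, and the rest of the spectrum consists of isolated
eigenvalues. We call the wave \emph{stable} if all eigenvalues $\omega$ in
$L^2(\mathbb R)$ are real. Multiplicity always means algebraic multiplicity.

The antilinear map $(\cJ\Phi)(x)=\Phi(-x)^*$ sends $\omega$ to $\omega^*$.
Exchanging $u$ with $v$ while reflecting $x$ sends $\omega$ to $-\omega$.
Reflection alone sends $m$ to $-m$. Moreover, since $hs=Bs=0$, there are three
zero modes for all parameter values:
\begin{equation}\label{zero}
 (se,-se),\qquad(se_\perp,0),\qquad(0,se_\perp).
\end{equation}

\section{Supersymmetry}\label{s:susy}

In this section $d=0$ and $a\le2$, $a\ne0$. Equation \eqref{M} then splits into
two blocks. The transverse block is $hu=\omega u$, $hv=-\omega v$. Its only
eigenvalue is $0$, with multiplicity two. With $U=u+v$ and $W=u-v$, the
longitudinal block is
\begin{equation}\label{long}
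 hW=\omega U,\qquad L_aU=\omega W,\qquad L_a=h-2as^2 .
\end{equation}
We write $L=L_2$ and $g=(xs)'$, and note that
\begin{equation}\label{chains}
 hs=0,\qquad Lg=-2s,\qquad L(sT)=0,\qquad h(xs)=2sT .
\end{equation}

Following \cite{CGNT}, we introduce the self-adjoint partner operator
\begin{equation}\label{Ha}
 H_a=SL_aS^\dagger=E^2+2a\,s\,\partial^2s,\qquad SL_ah=H_aS ,
\end{equation}
whose essential spectrum is $[1,\infty)$. The operators
$D_1=(S^\dagger)^2=\partial^2-2T\partial+1-2s^2$ and $D_2=D_1+2s^2$ generate
Kaup's eigenfunctions \cite{Kaup}. Direct differentiation gives
\begin{equation}\label{inter}
 LD_1=D_2E,\qquad hD_2=D_1E .
\end{equation}
Transposing $hLD_1=D_1E^2$, we obtain $S^2Lh=E^2S^2$, and hence $SH_2=E^2S$.

\subsection{Isolated eigenvalues}\label{ss:gap}

Suppose $H_2w=zw$ with $w\in L^2$ and $z<1$. Then $(E^2-z)Sw=0$, so $Sw=0$ and
$w\propto s$. Thus the only eigenvalue of $H_2$ below $1$ is $0$, and it is
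simple. For $a<2$ we have $H_a-H_2=-2\delta\,s\,\partial^2s>0$. By the min--max
principle, $H_a$ then has at most one eigenvalue below $1$, which is simple and
positive.

The square of the operator in \eqref{long} is the direct sum of $L_ah$ and its
transpose. By \eqref{Ha}, $S$ maps the generalized eigenspace of $L_ah$ at
$z\notin[1,\infty)$ into $\ker(H_a-z)$. This map is injective for $z\ne0$, and its
kernel is spanned by $s$ for $z=0$. Using \eqref{chains} and adding the transverse
block, we reach the following description of \eqref{M}.
\begin{itemize}
\item For $a=2$, the only isolated eigenvalue is $0$, with multiplicity six.
\item For $a<2$, zero has multiplicity four. There is at most one further pair
$\pm\omega$. It is real and simple, and $\omega^2$ is the eigenvalue of $H_a$.
\end{itemize}

\subsection{Threshold resonances}\label{ss:thr}

A threshold resonance is a nonzero bounded solution at $\omega=1$. All
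coefficients converge exponentially as $x\to\pm\infty$, so solutions are
asymptotic to those of the limiting equations. The transverse block has exactly
one resonance, $\varphi_2$ below. For $a=2$ the longitudinal block has the
resonance $\varphi_1$:
\begin{equation}\label{res}
 \varphi_1=(u,v)=(T^2,-s^2),\qquad \varphi_2=(u,v)=(T,0).
\end{equation}
It has no other. Indeed, $S^2W$ is a bounded solution of $E^2y=y$, so it is
constant. If the constant is zero, then $W$ is a combination of $s$ and $xs$, and
$W=LhW=0$.

For $a<2$, $a\neq0$, the longitudinal block has no resonance. Otherwise we could
take it real, and $w=SW$ would be a nonzero bounded solution of $H_aw=w$ with
exponentially decaying derivatives. The quadratic form of $H_a-1$ is
\begin{equation}
 Q_a(f,f)=\int\bigl[(f'')^2+2(f')^2-2a\,((sf)')^2\bigr]dx ,
\end{equation}
and integration by parts gives $Q_a(w,w)=Q_a(w,1)=0$. This is impossible for
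$a<0$. For $0<a<2$ we have $Q_a(1,1)<0$, so $1$ and $w$ span a plane on which
$Q_a\le0$. The form $Q_2$ is negative definite on that plane, and it remains so
after a smooth cutoff at large $|x|$. Then $H_2$ would have two eigenvalues below
$1$, contrary to Sec.~\ref{ss:gap}.

\subsection{Continuous spectrum}\label{ss:cont}

Let $\omega=1+k^2$ with $k>0$. We call a nonzero solution \emph{outgoing} if
$u=c_\pm e^{ik|x|}+o(1)$ and $v=o(1)$ as $x\to\pm\infty$. We show that there is
none. The flux $\im(\Phi^*\cdot\Phi')$ is constant, which forces $c_\pm=0$. This
disposes of the transverse block.

For the longitudinal block we follow \cite{CGP}. The solutions that vanish at
$+\infty$ are the multiples of one real solution with
$(u,v)\sim(0,1)e^{-\nu x}$, where $\nu=\sqrt{1+\omega}>1$. An outgoing solution is
therefore even or odd, and we may assume $U>0>W$ for large $x$. With $f=sT$,
Eq.~\eqref{long} becomes
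\begin{equation}\label{pos}
 \bigl(s^2(W/s)'\bigr)'=-\omega sU,\qquad
 \bigl(f^2(U/f)'\bigr)'=-\omega fW+2\delta s^2fU .
\end{equation}
Suppose $U>0>W$ on $(x_0,\infty)$ with $x_0>0$. Since $\delta\ge0$, integrating
\eqref{pos} twice from $+\infty$ gives $U(x_0)>0>W(x_0)$. The signs therefore
persist on $(0,\infty)$. The first equation now gives $W(0)<0$ and $W'(0)>0$, so
$W$ is neither even nor odd. This is a contradiction.

\section{Perturbation of the spectrum}\label{s:pert}

Let $X$ be the space of $f$ with $e^{|x|/2}f\in L^2$, and let $Y$ be the space of
$\Phi$ with $e^{-|x|/2}\Phi,\ e^{-|x|/2}\Phi'\in L^2$. Conjugation by
$e^{im\sigma\tau\theta/2}$ removes the first derivative in \eqref{M} and gives
\begin{equation}\label{schr}
 1-\partial^2-\omega\tau+\cU(x),\qquad \cU(x)=O(e^{-|x|}).
\end{equation}

\subsection{Location of unstable eigenvalues}\label{ss:loc}

Consider a convergent sequence of parameter values with nonreal eigenvalues
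$\omega_j$. By symmetry we may take $\re\omega_j\ge0$ and $\im\omega_j>0$. The
inverse $R_{\rm f}$ of $1-\partial^2-\omega\tau$ has kernels
$e^{-\kappa|x-y|}/2\kappa$ and $e^{-\nu|x-y|}/2\nu$, where
$\kappa=\sqrt{1-\omega}$ and $\nu=\sqrt{1+\omega}$. The operator $\cU R_{\rm f}$
is Hilbert--Schmidt on $X$, with norm $O(|\kappa|^{-1}+|\nu|^{-1})$, and it is
continuous up to the half-line $\omega>1$.

At an eigenvalue, $1+\cU R_{\rm f}$ is not invertible. The $\omega_j$ are
therefore bounded. If a limit point lies in $(1,\infty)$, the limiting operator
$1+\cU R_{\rm f}$ has a null vector $f$, and $R_{\rm f}f$ is an outgoing solution.
Hence, \emph{if the limiting problem has no outgoing solutions, nonreal
eigenvalues can emerge only from its isolated eigenvalues or from $\pm1$.}

Isolated eigenvalues are governed by analytic perturbation theory \cite{Kato}. A
simple real eigenvalue stays real, because of the symmetry $\cJ$. Suppose next
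that zero has multiplicity four or six. Eigenvalues leave it in pairs $\pm\omega$,
while the three modes \eqref{zero} remain. At least four eigenvalues therefore
stay exactly at zero.

\subsection{Reduction at the threshold}\label{ss:red}

We now set $\omega=1-\kappa^2$. We need a threshold expansion of the type treated
in \cite{JN}, in a form that also applies to a box. Let $M_0$ be an unperturbed
operator of the form \eqref{schr}, with $\cU$ a symmetric matrix. Assume that its
threshold resonances have a basis $\Phi_1,\dots,\Phi_n$ such that
\begin{equation}\label{norm}
 \sum_\pm\Phi_j(\pm\infty)\cdot\Phi_k(\pm\infty)=2\delta_{jk},\qquad
 \cJ\Phi_j=\pm\Phi_j .
\end{equation}

Fix an even, smooth, compactly supported function $w_0\ge0$, not identically zero,
acting on the $u$ components only. Define $R(\kappa^2,\rho)$ as follows. On the
$v$ components it is $(2-\kappa^2-\partial^2)^{-1}$. On the $u$ components it is
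the Green function of $-\partial^2+\kappa^2+w_0$ built from the solutions
\begin{equation}\label{robin}
 f_\pm=\cosh\kappa x-\rho\,\kappa^{-1}\sinh\kappa|x|\qquad\text{near }\pm\infty .
\end{equation}
Let $y_\pm$ be these solutions at $\kappa=\rho=0$. They are convex and not
constant, so their Wronskian $c_0=y_+y_-'-y_+'y_-$ is positive. Thus $R$ is
analytic near $(0,0)$, with values in the compact operators from $X$ to $Y$.

At $\kappa=0$ we have $f_\pm\propto y_\pm-\rho\,y_\mp/c_0+O(\rho^2)$. With
$R_0=R(0,0)$, this gives the kernel identity
\begin{equation}\label{had}
 \partial_\rho R\big|_{(0,0)}(x,x')=-\frac{1}{c_0^2}\sum_\pm y_\pm(x)y_\pm(x')
 =-\sum_\pm R_0(x,\pm\infty)R_0(\pm\infty,x') .
\end{equation}

We use $R$ along two curves. The curve $\kappa=\rho$, with $\re\rho>0$, selects
solutions that decay on the line. The curve $\kappa=0$ is needed in
Sec.~\ref{s:box}. Put $\cW=\cU-w_0$. The null space of $1+\cW R_0$ is spanned by
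$g_j=-\cW\Phi_j$, and $R_0g_j=\Phi_j$. The $\Phi_j$ span the annihilator of its
range. By \eqref{norm} and \eqref{had},
$\ip{\Phi_j}{\cW\,\partial_\rho R\,g_k}=2\delta_{jk}$ at the origin. Since this
matrix is invertible, Lyapunov--Schmidt reduction shows that $(1+\cW R)^{-1}$ has
a simple pole along either curve, with residue
$\frac12\sum_jg_j\ip{\Phi_j}{\cdot}$. Therefore
\begin{equation}\label{G}
 G(\rho):=R(1+\cW R)^{-1}=\frac1{2\rho}\sum_j\Phi_j\ip{\Phi_j}{\cdot}+G_{\rm r}(\rho),
\end{equation}
where $G_{\rm r}:X\to Y$ is analytic near $0$. On the first curve, for
$\re\rho>0$, $G$ is the inverse of $M_0(\omega)$.

Let $M=M_0+\cV$, where $\cV:Y\to X$ is small and commutes with $\cJ$. We have
$1+(\cW+\cV)R=(1+\cV G)(1+\cW R)$. By \eqref{G}, for small $\rho\neq0$ this
operator has a null vector if and only if
\begin{equation}\label{D}
 D(\rho):=\det\bigl[2\rho+F(\rho)\bigr]=0,\qquad
 F_{jk}=\ip{\Phi_j}{\cV(1+G_{\rm r}\cV)^{-1}\Phi_k}.
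\end{equation}
By Rouch\'e's theorem $D$ has exactly $n$ zeros near $0$, and the symmetry $\cJ$
gives $D(\rho^*)=D(\rho)^*$. \emph{The nonreal eigenvalues near $1$ are exactly
the numbers $1-\rho^2$, where $\rho$ is a nonreal zero of $D$ on the first curve
with $\re\rho>0$.} In particular, there are none if $n=1$.

\section{The Manakov limit}\label{s:man}

Let $\epsilon^2=b^2+d^2$ be small. We take for $M_0$ the operator with $a=2$ and
$m=0$, so that
\begin{equation}\label{V}
 \cV=\delta\,s^2PJ-im\,\sigma\tau B .
\end{equation}
By Secs.~\ref{s:susy} and \ref{ss:loc}, only neighborhoods of $\omega=0$ and
$\omega=1$ need to be examined. The error terms below are uniform in $e$.

\subsection{Translation mode}

Of the six eigenvalues near zero, four vanish. Write the other two as
$\pm\omega_{\rm t}$. The number $\omega_{\rm t}^2$ is, up to sign, a coefficient
of the characteristic polynomial on the six-dimensional spectral subspace. It is
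therefore real, analytic in $(m,\delta)$ and even in $m$, so that
$\omega_{\rm t}^2=c_1b^2+c_2d^2+O(\epsilon^4)$. At $d=0$ it is the lowest
eigenvalue of $H_a$, which gives $c_1=2\|(s^2)'\|^2/\|s\|^2=16/15$.

To find $c_2$, let $(b,d)\to0$ along a ray on which $c_1b^2+c_2d^2\ne0$. Then
$\lambda=-i\omega_{\rm t}$ is exactly of order $\epsilon$. With $u+v=\xi$,
$u-v=i\eta$ and $N=\lambda+m\sigma B$, Eq.~\eqref{M} reads
\begin{equation}\label{real}
 h\eta=N\xi,\qquad (h-4s^2P)\xi=-N\eta-2\delta s^2P\xi .
\end{equation}
Since $\lambda\ne0$ we have $\xi\ne0$, and we normalize $\|\xi\|_{H^1}=1$. The
first equation gives $\eta=s\,\mathbf c+O(\epsilon)$ in $H^2$ for some
$\mathbf c\in\mathbb C^2$. As $Bs=0$, the right side of the second equation is
$-\lambda s\,\mathbf c+O(\epsilon^2)$. Pairing its transverse part with $s$ shows
that $\lambda\mathbf c_\perp=O(\epsilon^2)$. By \eqref{chains},
\begin{equation}\label{xi}
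 \xi=(\alpha\,sT+\alpha_1g)\,e+\alpha_2\,s\,e_\perp+O(\epsilon^2)\quad\text{in }H^2,
\end{equation}
where $|\alpha|+|\alpha_1|+|\alpha_2|$ is bounded above and away from zero.

The first equation in \eqref{real} requires $\int sN\xi\,dx=0$. Since
$B(sT)=s^4$ and $Bg$ is odd, this means
\begin{equation}\label{mass}
 \lambda\alpha_1=-\frac{3\pi}{8}mp\,\alpha+O(\epsilon^3),\qquad
 \lambda\alpha_2=-\frac{3\pi}{16}mq\,\alpha+O(\epsilon^3).
\end{equation}
In particular, $\alpha$ stays away from zero.

Next we pair the second equation with $sT\,e$. We eliminate $\eta$ by means of
$sT=\frac12h(xs)$ and $B^\dagger(sT)=-h(s^2)$, and obtain the exact relation
\begin{equation}
 \tfrac12\lambda\ip{xs}{(N\xi)_\parallel}-m\ip{s^2}{(\sigma N\xi)_\parallel}
 +2\delta\ip{s^3T}{\xi_\parallel}=0 .
\end{equation}
Substituting \eqref{xi} and the integrals \eqref{ints}, we find
\begin{equation}
 \alpha\Bigl(\frac{\lambda^2}{2}-\frac{16m^2}{15}+\frac{8\delta}{15}\Bigr)
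 -\lambda m\Bigl(\frac{3\pi^3}{64}p\,\alpha_1+\frac\pi2q\,\alpha_2\Bigr)=O(\epsilon^4).
\end{equation}
Together with \eqref{mass}, this determines $c_2$. Hence, in a full neighborhood
of $b=d=0$,
\begin{equation}\label{trans}
 \omega_{\rm t}^2=\frac{16}{15}(b^2-d^2)
 +\Bigl(\frac{\pi^4}{64}p^2+\frac{\pi^2}{12}q^2\Bigr)d^2+O(\epsilon^4).
\end{equation}

\subsection{Coupling of the two resonances}\label{ss:edge}

Here $n=2$, and $\Phi_1=\varphi_1e$, $\Phi_2=\varphi_2e_\perp$ satisfy
\eqref{norm}. The determinant \eqref{D} is analytic in $(\rho,m,\delta)$ and even
in $m$, and it equals $4\rho^2$ when $\cV=0$. By the Weierstrass preparation
theorem,
\begin{equation}\label{weier}
 D=\bigl(4+O(\epsilon^2)\bigr)\,(\rho^2-\Sigma\rho+\Pi).
\end{equation}
The first factor is analytic in $\rho$, and $\Sigma$ and $\Pi$ are real analytic
functions of $(b^2,d^2)$ that vanish at the origin. At $d=0$ we have
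$\cV\Phi_2=0$, so $\Pi$ is divisible by $d^2$. Since $F=O(\epsilon)$ and
$\partial_\rho F=O(\epsilon^2)$, comparing $D(0)$ and $D'(0)$ with \eqref{weier}
gives
\begin{equation}\label{SP}
 \Sigma=-\tfrac12\tr F(0)+O(\epsilon^3),\qquad
 \Pi=\tfrac14\det F(0)+O(\epsilon^4).
\end{equation}

The part of $F$ that is linear in $\cV$ is, by \eqref{first},
\begin{equation}\label{F1}
 \ip{\Phi_j}{\cV\Phi_k}=
 \begin{pmatrix}14\delta/15&-i\pi mq/2\\-5i\pi mq/8&0\end{pmatrix}.
\end{equation}
It fixes the leading term of $\Pi$:
\begin{equation}\label{Pi}
 \Pi=d^2\Bigl(\frac{5\pi^2q^2}{144}+O(\epsilon^2)\Bigr).
\end{equation}

To first order in $d$ the roots move along the imaginary axis, so stability is
decided at second order. On the curve $\kappa=\rho$, define
\begin{equation}\label{Idef}
 I_j^{\parallel}=\ip{\tau B^\dagger\varphi_j}{G^{\parallel}_{\rm r}(0)\,\tau B\varphi_j},\qquad
 I_j^{\perp}=\ip{\tau B^\dagger\varphi_j}{G^{\perp}_{\rm r}(0)\,\tau B\varphi_j},
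\end{equation}
where the superscript selects a block of $G_{\rm r}$. Expanding \eqref{D}, we get
\begin{equation}
 \tr F(0)=\frac{14}{15}\delta
 +m^2\bigl[p^2(I_1^\parallel+I_2^\perp)+q^2(I_1^\perp+I_2^\parallel)\bigr]+O(\epsilon^3).
\end{equation}
The four matrix elements are computed in Appendix~\ref{a:second}, with the result
\begin{equation}
 I_1^\parallel+I_2^\perp=-\frac{28}{15},\qquad
 I_1^\perp+I_2^\parallel=\frac{17}{15}+\frac{C-35\zeta(3)}{8},
\end{equation}
where $C=2\sqrt2\sum_{j\ge0}(2j+1+\sqrt2)^{-2}\approx0.8888$. We insert
$p^2=1-q^2$ and $\delta-2m^2=b^2-d^2$. Because $\Sigma$ is analytic in
$(b^2,d^2)$, its error term in \eqref{SP} improves to $O(\epsilon^4)$. Thus
\begin{equation}\label{Sigma}
 \Sigma=\frac7{15}\bigl[(1+\chi q^2)d^2-b^2\bigr]+O(\epsilon^4),\qquad
 \chi=\frac5{84}\bigl[35\zeta(3)-24-C\bigr]\approx1.0228 .
\end{equation}

\section{Stability results}\label{s:res}

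\subsection{Weak potentials}\label{ss:main}

Let $q\ne0$. By \eqref{Sigma} and the implicit function theorem, $\Sigma$ vanishes
on an analytic curve $b^2=\beta(d^2)$, and $\Sigma>0$ exactly when
$b^2<\beta(d^2)$.

Suppose first that $b^2<\beta(d^2)$. Then $d\ne0$ and $\Sigma=O(d^2)$, so
\eqref{Pi} gives $\Sigma^2<4\Pi$. The roots of \eqref{weier} are nonreal and have
real part $\Sigma/2>0$. They give eigenvalues with
$|\im\omega|=\Sigma\sqrt{\Pi-\Sigma^2/4}$.

Suppose now that $b^2\ge\beta(d^2)$. The roots are then either real or a conjugate
pair with real part $\Sigma/2\le0$. In both cases no nonreal eigenvalue lies near
$\pm1$. Moreover $b^2\ge d^2$, so \eqref{trans} gives $\omega_{\rm t}^2\ge0$. By
Sec.~\ref{ss:loc}, there are no nonreal eigenvalues elsewhere. This proves our
main result.

\medskip\noindent
\emph{For every $q_0>0$ there is $\epsilon_0>0$ such that, for $|q|\ge q_0$ and
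$b^2+d^2<\epsilon_0^2$, the wave \eqref{sol} is stable if and only if}
\begin{equation}\label{main}
 b^2\ge\beta(d^2)=(1+\chi q^2)\,d^2+O(d^4).
\end{equation}
\emph{When \eqref{main} fails, there is exactly one quartet of nonreal eigenvalues
near $\omega=\pm1$, and its growth rate is}
\begin{equation}\label{rate}
 |\im\omega|=\frac{7\sqrt5\,\pi}{180}\,|qd|\,\bigl[(1+\chi q^2)d^2-b^2\bigr]+O(|d|^5).
\end{equation}

For $q=0$ the two blocks of \eqref{M} decouple for all $d$. Each has $n=1$, so the
threshold produces no instability. Since $\pi^4/64>16/15$, Eq.~\eqref{trans} gives
$\omega_{\rm t}^2\ge0$. \emph{Hence the wave with $q=0$, and in particular the
one-component Scarf~II soliton of \cite{Mus}, is stable for all sufficiently small
$b$ and $d$, whatever their ratio.}

\subsection{Wells of finite depth}

Fix $e$ and $b>0$ with $b^2\ne2$, and perturb from $d=0$. By Sec.~\ref{s:susy},
there are no outgoing solutions, zero has multiplicity four, any other isolated
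eigenvalue is real and simple, and $n=1$. By Sec.~\ref{s:pert}, none of these can
produce a nonreal eigenvalue. \emph{Hence the wave is stable for all sufficiently
small $|d|$.} This covers both the focusing range $b^2<2$ and the defocusing range
$b^2>2$.

\subsection{Small amplitudes}

We now fix $e$ and $d$, with $0\le m<3$ and $m\ne1$, and perturb from $a=0$. In
the form \eqref{schr} the unperturbed operator is diagonal. Its entries are
$\mathcal H_\pm-\omega$ on $u_{1,2}$ and $\mathcal H_\mp+\omega$ on $v_{1,2}$,
where
\begin{equation}
 \mathcal H_\pm=1-\partial^2-\bigl(2+\tfrac14m^2\bigr)s^2\mp\tfrac32im\,sT .
\end{equation}
The Scarf~II transmission amplitude \cite{KhSu,Yad} gives the Wronskian of the
Jost solutions of $\mathcal H_\pm y=(1-\kappa^2)y$ as
\begin{equation}
 2\kappa\,\frac{\kappa-1}{\kappa+1}\,
 \frac{\Gamma(\kappa+\frac12)^2}
 {\Gamma(\kappa+\frac{1+m}{2})\,\Gamma(\kappa+\frac{1-m}{2})} .
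\end{equation}
Its zeros in $\re\kappa\ge0$ are simple. They lie at $0$, at $1$ and, if $m>1$, at
$\kappa_0=(m-1)/2<1$. Consequently there are no outgoing solutions, and $\omega=0$
has multiplicity four. It remains to treat the threshold, where $n=2$, and for
$m>1$ the semisimple double eigenvalue $1-\kappa_0^2$.

At either point the two modes are $u_1=y$ and $u_2=y^*$, where respectively
\begin{equation}
 y=(T-ims)\,e^{im\theta/2},\qquad y=s^{\kappa_0}e^{3i\theta/2}.
\end{equation}
The normalizing factors are $\frac12\sum_\pm y(\pm\infty)^2=\cos(\pi m/2)$ in the
first case and $\int y^2dx$ in the second. The latter is nonzero because the
eigenvalue of $\mathcal H_+$ is simple. Both are real, and so they are the same
for $y$ and $y^*$.

The perturbation is the last term of \eqref{M}, conjugated as in \eqref{schr}. Up
to the normalizing factor, its first-order matrix is real and symmetric:
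\begin{equation}
 -a\begin{pmatrix}e_1^2K_0&e_1e_2K_1\\e_1e_2K_1&e_2^2K_0\end{pmatrix},\qquad
 K_0=\int s^2y^2dx,\quad K_1=\int s^2|y|^2\cos(m\theta)\,dx .
\end{equation}
Using $s=\cos\theta$ and $d\theta=s\,dx$, we find in the two cases
\begin{equation}
 K_1=\frac{2(3+5m^2)\cos(\pi m/2)}{(1-m^2)(9-m^2)},\qquad K_1=2^{-m}\pi .
\end{equation}
Neither vanishes. For $q\ne0$, the two zeros of $D$, or the two eigenvalue shifts,
are therefore $a(z_{1,2}+o(1))$ with real $z_1\ne z_2$. They cannot be conjugates
of each other, so each is real. For $q=0$ the blocks decouple, and each contains a
single simple root, which is again real.

\emph{Hence, for every $d$ with $|d|<9/2$ and $|d|\ne3/2$, the wave is stable when
$|\gamma|(A_1^2+A_2^2)$ is sufficiently small.}

\section{Finite domains and comparison with computed spectra}\label{s:box}

\subsection{Instability in a Dirichlet box}

Consider \eqref{M} on $(-\ell,\ell)$ with Dirichlet conditions, for fixed $q\ne0$
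and small $(b,d)$. We first repeat Sec.~\ref{ss:edge} on the curve $\kappa=0$.
Only $G_{\rm r}$ changes. Thus \eqref{weier} and \eqref{Pi} still hold, now with
$\Sigma=-\frac7{15}b^2+O(d^2+b^4)$. For small $\epsilon$ there is therefore a
nonreal root $\rho_0$ whenever $d\ne0$ and
\begin{equation}\label{boxc}
 |qd|\ge c\,b^2\quad\text{with a fixed}\quad c>c_*=\frac{14}{5\sqrt5\,\pi}\approx0.3986 .
\end{equation}

The functions \eqref{robin} vanish at $\pm\ell$ when $\kappa=ik$ and
$\rho=k\cot k\ell$. For $\rho$ in a small disc about $\rho_0$ and large $\ell$,
this equation has an analytic solution
$k=\pi/\ell+\pi/(\rho\ell^2)+O(\ell^{-3})$. For this $k$, let $R_\ell(\rho)$ be
the Dirichlet Green function of the reference operator of Sec.~\ref{ss:red}. On
the $u$ components it is the restriction of $R(-k^2,\rho)$. On the $v$ components
it differs from that restriction by $O(e^{-(2\ell-|x|-|x'|)})$, and the same holds
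for its $x$ derivative.

Extend the kernel of $K_\ell(\rho)=(\cW+\cV)R_\ell(\rho)$ by zero outside the box.
As $\ell\to\infty$, it converges in Hilbert--Schmidt norm on $X$ to
$K(\rho)=(\cW+\cV)R(0,\rho)$, uniformly on the disc. Now $1+K$ is invertible on
the boundary of the disc but not at $\rho_0$. Suppose that $1+K_\ell$ were
invertible on the whole disc for a sequence $\ell\to\infty$. The maximum principle
would bound its inverse at $\rho_0$ uniformly, and $1+K(\rho_0)$ would be
invertible. So $1+K_\ell(\rho_\ell)$ has a null vector $f$ for some
$\rho_\ell\to\rho_0$, and $R_\ell f$ is a Dirichlet eigenfunction with
$\omega=1+k^2$.

\emph{Hence, for sufficiently small $(b,d)$ with $d\neq0$ satisfying \eqref{boxc},
the Dirichlet problem has, for every sufficiently large $\ell$, the nonreal
eigenvalue}
\begin{equation}\label{boxev}
 \omega=1+\frac{\pi^2}{\ell^2}+\frac{2\pi^2}{\rho_0\,\ell^3}+o(\ell^{-3}).
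\end{equation}
Where \eqref{main} and \eqref{boxc} both hold, the wave is stable on the line and
unstable in all long boxes. As $b\to0$, this is the case for all but a fraction
$O(b)$ of the stable interval of $d$.

\subsection{Comparison}

The spectra in \cite{Cha} were computed with $\gamma=A_1=1$, for which
$q=2\sqrt{a-1}/a$. Table~\ref{tab} lists the reported thresholds together with the
values of our two leading-order formulas. Our proofs give no explicit range of $b$
or $\ell$, so the table is a consistency check and does not certify any individual
parameter value.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
$b$ & 0.2 & 0.4 & 0.6 & 0.8 & 1.0\\
\hline
Reported in \cite{Cha}, $\ell=20$ & 0.02 & 0.07 & 0.16 & 0.3 & 0.67\\
Long box, $|q|d=c_*b^2$ & 0.016 & 0.064 & 0.15 & 0.29 & 0.80\\
Real line, $(1+\chi q^2)d^2=b^2$ & 0.14 & 0.28 & 0.43 & 0.59 & 0.88\\
\hline
\end{tabular}
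\caption{Value of $d$ at the onset of oscillatory instability.}\label{tab}
\end{table}

For $b\le0.8$ the reported values follow the box formula, with no adjustable
constant. This strongly suggests that they are set by the walls.

The translation mode is localized and should be insensitive to the walls, so it
provides a separate check. For $p=0$, Eq.~\eqref{trans} shows that it passes
through zero at
\begin{equation}
 |d|=b\,(1-5\pi^2/64)^{-1/2}+O(b^3)\approx2.09\,b .
\end{equation}
At $b=0.2$, where $p\approx0.01$, the leading term is $0.418$. The crossing was
observed in \cite{Cha} at $d\approx0.42$. The eight-CC approximation of \cite{Cha}
gives $\omega_{\rm t}^2=\frac{16}{15}(b^2-d^2/9)$ for equal amplitudes, which
would place the crossing at $d=0.6$.

\section{Conclusions}\label{s:con}

We have proved a necessary and sufficient condition, Eq.~\eqref{main}, for the
spectral stability of the waves \eqref{sol} in a weak potential. We also obtained
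the growth rate \eqref{rate} and the translation frequency \eqref{trans}. The
instability requires both components. It arises because opposite gain and loss
couple the two threshold resonances of the Manakov soliton. The same resonances
destabilize long Dirichlet boxes at much weaker gain and loss, so enlarging a
computational domain does not recover the stability boundary of the line.

Away from the Manakov limit, we proved stability for small $d$ in wells of finite
depth, and for small amplitudes at finite $d$. The sizes of these neighborhoods
have not been estimated. The boundary for $b$ and $d$ both of order one remains
open, as does nonlinear stability.

\appendix
\section{Integrals and matrix elements}

\subsection{Elementary integrals}

For $j=1,\dots,6$, the integrals $\int s^jdx$ are $\pi$, $2$, $\pi/2$, $4/3$,
$3\pi/8$ and $16/15$. From $\int x^2s\,dx=\pi^3/4$, $s''=s-2s^3$ and
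$(s^3)''=9s^3-12s^5$, one finds $\int x^2s^5dx=3\pi^3/32-5\pi/6$. Since
$Bg=-s^2(xT)'$, it follows that
\begin{equation}\label{ints}
 \ip sg=\ip{xs}{sT}=1,\quad \ip{s^2}{g}=\frac\pi3,\quad
 \ip{s^3T}{sT}=\frac4{15},\quad \ip{xs}{Bg}=\frac{2\pi}3-\frac{3\pi^3}{32}.
\end{equation}
With $B^\dagger=-s\partial+2sT$, we have
\begin{equation}
\begin{aligned}
 \tau B\varphi_1&=(sT+s^3T,\,-s^3T),&
 \tau B^\dagger\varphi_1&=(2sT-4s^3T,\,4s^3T),\\
 \tau B\varphi_2&=(s,\,0),&
 \tau B^\dagger\varphi_2&=(2s-3s^3,\,0).
\end{aligned}
\end{equation}
Parity gives $\ip{\varphi_j}{\tau B\varphi_j}=0$. The remaining entries of
\eqref{F1} follow from
\begin{equation}\label{first}
 \ip{\varphi_1}{\tau B\varphi_2}=\frac\pi2,\qquad
 \ip{\varphi_2}{\tau B\varphi_1}=\frac{5\pi}8,\qquad
 \int s^2(1-2s^2)^2dx=\frac{14}{15}.
\end{equation}

\subsection{Second-order matrix elements}\label{a:second}

By \eqref{G}, each quantity in \eqref{Idef} is the constant term, written f.p., in
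the Laurent expansion in $\kappa$ of the corresponding matrix element of
$M_0(1-\kappa^2)^{-1}$. This inverse is symmetric. Its pole is simple, so a
coefficient that is analytic in $\omega$ may be evaluated at $\omega=1$.

Write $\av{f(E)}=\ip s{f(E)s}$. From $Es=2s^3$ we get $\av1=2$, $\av E=8/3$ and
$\av{E^2}=64/15$. Since $\int s(x)s(x+z)\,dx=2z/\sinh z$,
\begin{equation}
 \ip s{(c^2-\partial^2)^{-1}s}=\frac2c\int_0^\infty\frac{ze^{-cz}}{\sinh z}\,dz
 =\frac4c\sum_{j\ge0}\frac1{(2j+1+c)^2}.
\end{equation}
Taking $c=\sqrt2$ and $c=\kappa\to0$, we obtain
\begin{equation}
 \av{(E+1)^{-1}}=C,\qquad \text{f.p.}\av{(E-\omega)^{-1}}=-7\zeta(3).
\end{equation}

\paragraph{Transverse block.}
The inverse is $\mathrm{diag}\bigl((h-\omega)^{-1},(h+\omega)^{-1}\bigr)$. Since
$hs=0$ and $\ip{2s-3s^3}{s}=0$, we have $I_2^\perp=0$. For $I_1^\perp$ we use
$h(sT)=4s^3T$ and $sT=\frac12S^\dagger s$. The latter implies
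$\ip{sT}{f(h)\,sT}=\frac14\av{Ef(E)}$, and so
\begin{equation}
\begin{aligned}
 I_1^\perp&=\frac1{16}\,\text{f.p.}\av{\frac{E(2-E)(4+E)}{E-\omega}-\frac{E^3}{E+\omega}}\\
 &=\frac1{16}\,\text{f.p.}\av{4-2E-2E^2+\frac5{E-\omega}+\frac1{E+1}}
 =-\frac{11}{30}+\frac{C-35\zeta(3)}{16}.
\end{aligned}
\end{equation}

\paragraph{Longitudinal block.}
The decaying function $\Xi=(-2sT,0)$ satisfies
$M_0^\parallel(1)\Xi=\tau B^\dagger\varphi_1$. Hence
$G^\parallel\tau B^\dagger\varphi_1=\Xi-\kappa^2G^\parallel\tau\Xi=\Xi+O(\kappa)$,
and
\begin{equation}
 I_1^\parallel=-2\int s^2T^2(1+s^2)\,dx=-\frac{28}{15}.
\end{equation}

For $I_2^\parallel$ we solve $M_0^\parallel(\omega)\Phi=\tau B^\dagger\varphi_2$,
which is the system $LU-\omega W=hW-\omega U=2s-3s^3$. We note that
$2s-3s^3=\frac12D_1s=\frac34D_2s-s$. By \eqref{inter}, the solution is
\begin{equation}
 U=D_1\,\frac{3E+2\omega}{4(E^2-\omega^2)}\,s,\qquad
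 W=D_2\,\frac{2E+3\omega}{4(E^2-\omega^2)}\,s+\frac s\omega .
\end{equation}
Finally, $D_1^\dagger s=0$ and $D_2^\dagger s=Es$, so that
\begin{equation}
\begin{aligned}
 I_2^\parallel&=\text{f.p.}\,\tfrac12\ip s{U+W}
 =1+\frac18\,\text{f.p.}\av{\frac{2E^2+3\omega E}{E^2-\omega^2}}\\
 &=1+\frac1{16}\,\text{f.p.}\av{4+\frac5{E-\omega}+\frac1{E+1}}
 =\frac32+\frac{C-35\zeta(3)}{16}.
\end{aligned}
\end{equation}

\end{document}
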